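\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Img}{\operatorname{Im}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\bJ}{\mathbf J}
\newcommand{\bP}{\mathbf P}
\newcommand{\bL}{\mathbf L}
\newcommand{\bA}{\mathbf A}
\newcommand{\bmm}{\mathbf m}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cK}{\mathcal K}
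\newcommand{\cQ}{\mathcal Q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fh}{\mathfrak h}

\title{Stability walls and the moduli metric for string algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Garcia-Fernandez, Rubio and Tipler constructed a pseudo-K\"ahler structure on the tangent space to the moduli space of the Calabi system, under a technical hypothesis. We prove a version of their theorem for every solution of non-zero level, and find the necessary and sufficient condition for their conclusion. When it holds and the bundle has no infinitesimal automorphisms, the moduli space is locally complex analytic. The condition can fail near a wall of slope stability. On a simply connected Calabi-Yau threefold we obtain solutions of the Hull-Strominger system at which the moduli metric blows up, a counterexample to the conjectured positivity of the fibre-wise metric, and two inequivalent solutions in the same Aeppli class.
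\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The theorems of Yau \cite{Yau} and of Donaldson, Uhlenbeck and Yau \cite{Don,UY} parametrize canonical metrics by holomorphic and cohomological data, and the resulting moduli spaces are K\"ahler. The Hull-Strominger system couples these two problems, and one would like to know how much of the picture survives. Garcia-Fernandez, Rubio and Tipler \cite{GRT} approach this question through the \emph{Calabi system} of level $\ell\neq 2$,
\begin{equation}\label{eq:Calabi}
\begin{aligned}
F\wedge\omega^{n-1}&=0, & F^{0,2}&=0,\\
d(e^{-\ell f}\omega^{n-1})&=0, &\qquad dd^c\omega+\la F\wedge F\ra&=0.
\end{aligned}
\end{equation}
Here $X$ is a compact complex manifold of dimension $n\geq2$ with a volume form $\mu$, and $\omega$ is a hermitian form with $\omega^n/n!=e^{2f}\mu$. The curvature $F$ is that of a connection $\theta$ with compact structure group $K$, and $\la\,,\ra$ is a non-degenerate invariant pairing on $\mathfrak k$. We write $P$ for the holomorphic principal bundle defined by $\theta$. The Hull-Strominger system is the case where $\ell=1$ and $\mu$ comes from a holomorphic volume form. In its usual form, $P$ is the bundle of split frames of $V_0\oplus V_1$, with $V_0$ smoothly isomorphic to $TX$, and
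\begin{equation}\label{eq:pairing}
\la\,,\ra=-\epsilon\tr_{V_0}+\epsilon\tr_{V_1},\qquad \epsilon>0.
\end{equation}

In \cite{GRT} the system \eqref{eq:Calabi} is realized as a moment map equation on a string algebroid. The main theorem there \cite[Thm.~1.1]{GRT} endows the tangent space to the moduli space $\mathcal M_\ell$ with a complex structure and a possibly degenerate metric $g_\ell$, whose potential is $-\log M_\ell$ for $M_\ell=\int_Xe^{-\ell f}\omega^n/n!$. It assumes that a certain operator is injective, which is called \emph{Condition A}. Two conjectures accompany this picture. The first says that, for the Hull-Strominger system, $g_1$ is positive definite along the directions which fix $P$ \cite[Conj.~1.2]{GRT}. The second says that a solution is determined up to automorphisms by its string algebroid and its Aeppli class \cite{GRST} (see also \cite{GG}).

Subsequent work has been mostly perturbative. Starting from a K\"ahler metric and stable bundles, solutions are constructed for small $\epsilon$ in \cite{LY,AGF,CPY}, and are parametrized locally by Aeppli classes in \cite{GRST,PW,Wu}. Uniqueness in an Aeppli class is recorded as open in \cite{Wu}. The moduli metric has been computed to second order in $\epsilon$ in the physics literature \cite{MY}. Our goal is to determine exactly when the theorem of \cite{GRT} holds, and to show that both conjectures are false.

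\subsection*{Main results}

We assume throughout that $\ell\neq0,2$. (At level zero the linearized equations are not elliptic modulo gauge.) Let $W$ be a solution. The tangent space $\cT$ to $\mathcal M_\ell$ at $W$ carries a two-form $\Omega_\ell$, and maps to the tangent space $\cT^c$ to the Teichm\"uller space of string algebroids. We call
$$
D:=\Ker(\cT\to\cT^c)
$$
the \emph{defect} of $W$. It consists of the infinitesimal deformations of the solution along its complex gauge orbit, modulo real gauge transformations. Our first result, made precise in Theorem \ref{thm:linear}, has no hypothesis on $W$.

\begin{theorem}\label{thm:A}
The defect is finite dimensional and isotropic, and $D^{\Omega_\ell}/D$ inherits a complex structure and the (possibly degenerate) hermitian metric $g_\ell$. The whole of $\cT$ inherits the complex structure if and only if $D=0$.
\end{theorem}

Condition A implies $D=0$, so this contains \cite[Thm.~1.1]{GRT}. The converse implication is false (Proposition \ref{prop:diag}). Next we pass from the tangent space to the moduli space itself (Theorem \ref{thm:local}).

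\begin{theorem}\label{thm:B}
Assume $D=0$ and $h^0(\ad P)=0$. Then $\cT\cong\cT^c$, and the solutions near $W$, modulo small gauge transformations, form a complex analytic space. On its smooth locus, $-\log M_\ell$ is a potential for $\Omega_\ell$.
\end{theorem}

The isomorphism $\cT\cong\cT^c$ is proved in \cite[Thm.~1.3]{GRT} under Condition A and $h^{0,1}_A(X)=h^0(\ad P)=0$. Our main theorem shows that the hypothesis $D=0$ cannot be dropped, even in the most classical setting.

\begin{theorem}\label{thm:C}
There is a simply connected projective Calabi-Yau threefold $X$ with $h^{1,1}(X)=19$, and a holomorphic bundle $V_0$ smoothly isomorphic to $TX$, with the following property. Let $V_1=TX$ and $K=SU(3)\times SU(3)$. Then $h^0(\ad P)=0$, and for every small $\epsilon>0$ the Hull-Strominger system on the fixed pair $(X,P)$ has a smooth $19$-dimensional family of solutions, divided by a hypersurface $\Sigma$, such that:
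\begin{enumerate}
\item Condition A holds off $\Sigma$. On $\Sigma$ we have $\dim D=1$, and the moduli metric does not extend continuously to any point of $\Sigma$.
\item The fibre-wise metric is positive definite on one side of $\Sigma$, and has hermitian signature $(18,1)$ on the other.
\item Arbitrarily near each point of $\Sigma$ there are two inequivalent solutions with the same string algebroid and the same Aeppli class.
\end{enumerate}
\end{theorem}

The mechanism works in any dimension and at any level (Theorem \ref{thm:wall}). We take $V_0$ to be an extension, and a K\"ahler class at distance $\tau$ from the wall where it becomes unstable. The component of the Aeppli class normal to the wall then behaves like $C\tau-2\pi\epsilon\log\tau$ with $C>0$, which has a critical point at $\tau\approx2\pi\epsilon/C$. Stability walls in heterotic theory were studied in \cite{AGLO}, and Hermite-Yang-Mills connections near a wall in \cite{CT}. The balance between the slope and the size of the extension class, which we use, appears in both. The resulting singularity resembles that of the one-loop heterotic moduli metric in \cite{Wit}.

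Finally, \cite[Rem.~6.9]{GRT} expects $g_\ell$ to be non-degenerate when $h^{0,2}(X)=h^0(\ad P)=0$ and $\ell>2-\frac2n$. This also fails.

\begin{theorem}\label{thm:D}
On a smooth cubic threefold, at every level $\ell\neq0,2$, there are solutions satisfying Condition A and $h^0(\ad P)=0$ for which the null space of $g_\ell$ has complex dimension at least five.
\end{theorem}

As in \cite{GRT,GRST}, the connection on $V_0$ is an independent Hermite-Yang-Mills connection. That this makes the metric indefinite when $P$ \emph{varies} is well known (see \cite{MY}); the negative direction in Theorem \ref{thm:C} keeps $P$ fixed. We do not decide the two conjectures under the further restriction that $V_0=TX$ holomorphically, nor for the variants of the system with the Chern or Hull connection considered in \cite{Wu,MY}.

Sections \ref{sec:linear} and \ref{sec:local} prove Theorems \ref{thm:A} and \ref{thm:B}. Section \ref{sec:wall} studies solutions near a wall, and Section \ref{sec:examples} gives the examples for Theorems \ref{thm:C} and \ref{thm:D}.

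\section{The linear theory}\label{sec:linear}

\subsection{Background}

We recall what we need from \cite[Secs.~5, 6]{GRT}. Our conventions are $d^c=i(\dbar-\partial)$ and $Ja=ia^{0,1}-ia^{1,0}$ on one-forms. A real string algebroid is described by a principal $K$-bundle $P_\RR$, a connection $\theta_0$ and a three-form $H_0$ with $dH_0+\la F_0\wedge F_0\ra=0$. Its space $\cW$ of horizontal lifts consists of triples $W=(\omega,b,\theta_0+a)$, with $\omega\in\Omega^{1,1}_\RR$, $b\in\Omega^2$ and $a\in\Omega^1(\ad P_\RR)$. A lift is \emph{integrable} if $F^{0,2}=0$ and
\begin{equation}\label{eq:int}
db=d^c\omega-H_0+2\la a,F_0\ra+\la a,d^{\theta_0}a\ra+\tfrac13\la a,[a,a]\ra .
\end{equation}
A \emph{solution} is an integrable lift with $\omega>0$ which satisfies \eqref{eq:Calabi}. The space $\mathcal M_\ell$ is the quotient of the set of solutions by a group $\cH$ of automorphisms of the algebroid, which leave $\omega$ unchanged.

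Fix a solution $W$, and take $\theta_0=\theta$ and $H_0=d^c\omega$. Put
$$
\nu=e^{-\ell f}\frac{\omega^{n-1}}{(n-1)!},\qquad c=\frac{2-\ell}{2M_\ell},\qquad m(\alpha)=\int_X\alpha\wedge\nu,
$$
and, for a two-form $\alpha$,
$$
T\alpha=e^{-\ell f}\alpha^{1,1}\wedge\frac{\omega^{n-2}}{(n-2)!}-\frac\ell2(\Lambda\alpha)\,\nu .
$$
The variations of $\nu$ and $\log M_\ell$ are $T\dot\omega$ and $c\,m(\dot\omega)$. Pointwise,
\begin{equation}\label{eq:T}
-\alpha\wedge T\alpha=e^{-\ell f}\Big(|\alpha^{1,1}|^2+\big(\tfrac\ell2-1\big)(\Lambda\alpha)^2\Big)\frac{\omega^n}{n!}.
\end{equation}
Define the symmetric form $\cQ(\alpha,\alpha')=-c\int_X\alpha\wedge T\alpha'+c^2m(\alpha)m(\alpha')$. On vectors $v=(\dot\omega,\dot b,\dot a)\in T_W\cW$, the complex structure, the form $\Omega_\ell=-d\bJ d\log M_\ell$ and the metric $g_\ell=\Omega_\ell(\cdot,\bJ\cdot)$ are \cite[Lems.~5.6, 5.10]{GRT}
\begin{align}
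\bJ v&=(-\dot b^{1,1},\ \dot\omega+i\dot b^{0,2}-i\dot b^{2,0},\ J\dot a),\label{eq:J}\\
\Omega_\ell(v_1,v_2)&=-2c\int_X\la\dot a_1\wedge\dot a_2\ra\wedge\nu+\cQ(\dot\omega_1,\dot b_2)-\cQ(\dot\omega_2,\dot b_1),\label{eq:Om}\\
g_\ell(v_1,v_2)&=-2c\int_X\la\dot a_1\wedge J\dot a_2\ra\wedge\nu+\cQ(\dot\omega_1,\dot\omega_2)+\cQ(\dot b_1,\dot b_2).\label{eq:g}
\end{align}
Orthogonal spaces for $g_\ell$ and $\Omega_\ell$ are denoted by the superscripts $\perp$ and $\Omega$.

The linearized integrability condition defines the $\bJ$-invariant space
$$
Z=\{v\;|\;\dbar\dot a^{0,1}=0,\ \ d\dot b=d^c\dot\omega+2\la\dot a,F\ra\}.
$$
The linearization of $(F\wedge\nu,d\nu)$ is
$$
\bmm(v)=(d^\theta\dot a\wedge\nu+F\wedge T\dot\omega,\ dT\dot\omega),
$$
and the infinitesimal solutions form the space $\Ker\bL:=Z\cap\Ker\bmm$. The infinitesimal action of $\cH$ is given, for $y=(u,\xi)$ in $\cY=\Omega^0(\ad P_\RR)\oplus\Omega^1$, by
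$$
\bP y=(0,B_y,d^\theta u),\qquad B_y=d\xi+2\la u,F\ra .
$$
Note that $m(B_y)=0$ and that $I:=\Img\bP$ lies in $\Ker\bL$. Then
$$
\cT=\Ker\bL/I,\qquad \cT^c=Z/(I+\bJ I)
$$
are the groups $H^1(\widehat S^*)$ and $H^1(\widehat C^*)$ of \cite{GRT}. The gauge-fixed infinitesimal solutions of \cite[Prop.~6.6]{GRT} form the space
$$
\cH^1=\Ker\bL\cap\bJ\Ker\bL ,
$$
which is the largest complex subspace of $\Ker\bL$. Consider the operator
$$
\bA y:=\bmm(\bJ\bP y)=(d^\theta Jd^\theta u\wedge\nu-F\wedge TB_y,\ -dTB_y).
$$
\emph{Condition A} says that $\bA$ is injective on $\Omega^0(\ad P_\RR)\oplus\Img d^*$.

\subsection{Gauge fixing and the defect}

Let $\cY^*=\Omega^{2n}(\ad P_\RR)\oplus\Omega^{2n-1}$, paired with $\cY$ by $((\phi,\zeta),(u,\xi))=2\int_X\la u,\phi\ra+\int_X\xi\wedge\zeta$. Integration by parts in \eqref{eq:Om} gives
\begin{equation}\label{eq:mm}
\Omega_\ell(v,\bP y)=-c\,(\bmm(v),y),\qquad g_\ell(v,\bP y)=c\,(\bmm(\bJ v),y).
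\end{equation}
Hence $\bA$ is symmetric, $\Ker\bL=Z\cap I^\Omega$, $\cH^1=\Ker\bL\cap I^\perp$, and
$$
N:=I\cap I^\perp=I\cap\cH^1=\bP(\Ker\bA).
$$
The first part of the next lemma is close to the Fredholm theory of \cite{GRST}.

\begin{lemma}\label{lem:fred}
The space $N$ is finite dimensional, and the image of $\bA$ is the annihilator of $\Ker\bA$. Moreover, $I+I^\perp=N^\perp$.
\end{lemma}

\begin{proof}
Define $\tilde\bA$ by $(\tilde\bA y,y')=(\bA y,y')+(d^*\xi,d^*\xi')_{L^2}$. Its principal symbol is block diagonal, and the block acting on $u$ is that of a Laplacian. Take a unit covector $e$ and write $\xi=\xi_1e+\xi_2Je+\xi_3$, with $\xi_3$ orthogonal to $e$ and $Je$. By \eqref{eq:T}, the other block is the quadratic form
$$
\xi_1^2+e^{-\ell f}\big(\tfrac\ell2\xi_2^2+\tfrac12|\xi_3|^2\big),
$$
which is non-degenerate since $\ell\neq0$. So $\tilde\bA$ is elliptic and symmetric.

Suppose that $\tilde\bA y=\lambda$ and that $\lambda$ annihilates all elements $(0,d\phi)$. These lie in $\Ker\bA$, so $(d^*\xi,d^*d\phi)_{L^2}=0$ for all $\phi$. Thus $d^*\xi=0$ and $\bA y=\lambda$. Taking $\lambda=0$ gives $\Ker\bA=\Ker\tilde\bA\oplus\{(0,d\phi)\}$, so $N$ is finite dimensional. If $\lambda$ annihilates $\Ker\bA$, it lies in the image of $\tilde\bA$, and hence in that of $\bA$. Finally, by \eqref{eq:mm}, $v-\bP y\in I^\perp$ if and only if $\bA y=\bmm(\bJ v)$. This is solvable if and only if $v\in N^\perp$.
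\end{proof}

Let $\mathfrak n\subset I$ be the space of vectors $(0,\operatorname{Re}\sigma,0)$, with $\sigma$ an exact $(2,0)$-form. It is $\bJ$-invariant and orthogonal to all of $T_W\cW$.

\begin{theorem}\label{thm:linear}
For any solution we have $D\cong N/(N\cap\bJ N)$ and $D\subset D^\Omega$. The projection $\cH^1\to\cT$ induces an isomorphism
$$
\cH^1/(N+\bJ N)\cong D^\Omega/D,
$$
and \eqref{eq:J}, \eqref{eq:Om} and \eqref{eq:g} descend to this space. The following are equivalent:
\begin{enumerate}
\item $D=0$;
\item $\cT$ has a complex structure for which $\cH^1\to\cT$ is complex linear.
\end{enumerate}
They are implied by Condition A. If $h^0(\ad P)=0$, they are also equivalent to $N=\mathfrak n$, and to $\cT\to\cT^c$ being an isomorphism.
\end{theorem}

\begin{proof}
Let $v_1,v_2\in I$. Then $v_1+\bJ v_2$ lies in $Z$, and it lies in $I^\Omega$ exactly when $v_2\in I^\perp$. So $D=(I+\bJ N)/I$. Since $\bJ N\subset\cH^1$ and $I\cap\cH^1=N$, we get $D\cong\bJ N/(N\cap\bJ N)$, and $\bJ$ identifies this with $N/(N\cap\bJ N)$.

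The class of $v\in\Ker\bL$ lies in $D^\Omega$ if and only if $v\in N^\perp$. By Lemma \ref{lem:fred}, this holds if and only if the class has a representative in $\cH^1$. Thus $D^\Omega=\cH^1/N$, which contains $D=(N+\bJ N)/N$. The space $N+\bJ N$ is $\bJ$-invariant and orthogonal to $\cH^1$, so $\bJ$, $\Omega_\ell$ and $g_\ell$ descend.

If $D=0$ then $D^\Omega/D=\cT$, which gives (2). If (2) holds, the kernel $N$ of $\cH^1\to\cT$ is $\bJ$-invariant, so $D=0$. Every element of $I$ is $\bP(u,\xi)$ with $\xi\in\Img d^*$, so Condition A gives $N=0$.

Assume now $h^0(\ad P)=0$. If $\bP y_1=\bJ\bP y_2$, then $\dbar(u_1-iu_2)=0$, so $u_1=u_2=0$. The other components of the equation say that $d\xi_1-i\,d\xi_2$ has type $(2,0)$. Hence $N\cap\bJ N=I\cap\bJ I=\mathfrak n$, and $D=0$ if and only if $N=\mathfrak n$. In that case Lemma \ref{lem:fred} gives $T_W\cW=I+I^\perp$. Applying $\bJ$ and intersecting with $Z$ we get $Z=\bJ I+\Ker\bL$, so $\cT\to\cT^c$ is onto.
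\end{proof}

\begin{remark}
Condition A fails for every solution as soon as $\mathfrak n\neq0$, for instance on the Iwasawa manifold. Such forms make no contribution to $D$.
\end{remark}

We will need the following fact about K\"ahler metrics (cf.~\cite{GRST}).

\begin{lemma}\label{lem:kahler}
Assume that $\omega$ is K\"ahler and $f$ is constant. Then $T\chi$ is closed for every harmonic two-form $\chi$, and $\xi\mapsto dTd\xi$ is an isomorphism from $\Img d^*\subset\Omega^1$ onto the exact $(2n-1)$-forms. For $\chi,\chi'$ harmonic of type $(1,1)$ we have $\cQ(\chi,\chi')=c\,e^{-\ell f}(\chi,\chi')_{L^2}$.
\end{lemma}

\begin{proof}
For $\chi$ harmonic, $\chi^{1,1}$ is closed and $\Lambda\chi$ is constant. This gives the first claim and, with \eqref{eq:T}, the last one. Suppose that $dTd\xi=0$, and write $\xi=d\phi+d^c\psi+\xi'$ with $\dbar^*\xi'^{\,0,1}=0$. Then $\Lambda d\xi'=0$ by the K\"ahler identities, and Stokes' theorem gives
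$$
0=\int_Xdd^c\psi\wedge Td\xi=-\frac\ell2e^{-\ell f}\|\Lambda dd^c\psi\|^2_{L^2}.
$$
So $d\xi=d\xi'$ is primitive, and $(d\xi)^{1,1}=0$ by \eqref{eq:T}. Now $\partial\xi^{1,0}$ is holomorphic and $\partial$-exact, hence zero, and $d\xi=0$. Surjectivity follows from Lemma \ref{lem:fred} for trivial $K$.
\end{proof}

\section{A local Donaldson-Uhlenbeck-Yau theorem}\label{sec:local}

By \cite[Lems.~2.15, 5.5]{GRT}, $\cW$ is a complex affine space, and the integrable lifts are the zeros of a holomorphic first-order differential operator $\mathcal F$. Its linearization $\bL^c$ at $W$ has kernel $Z$, and forms an elliptic complex with the complexification $\bP^c$ of $\bP$ \cite[Lem.~6.19]{GRT}. The Lie algebra of $\cH$ is $\fh=\{(u,B_y)\;|\;y\in\cY\}$. Its complexification $\fh^c$ acts holomorphically on $\cW$, preserving integrability. We complete $\cW$ in $C^{k,\alpha}$, with $k\geq2$, and take $y$ of class $C^{k+1,\alpha}$. The formulae for the group law and the action \cite[Lems.~3.8--3.10]{GRT} involve one derivative of the gauge transformation and none of the two-form. So $\fh^c$ generates a local Banach Lie group acting holomorphically on the completion.

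\begin{theorem}\label{thm:local}
Assume $D=0$ and $h^0(\ad P)=0$. There are a germ of complex analytic space $(\cK,0)$ with Zariski tangent space $\cT^c$, and a smooth family of solutions $\psi(z)$, $z\in\cK$, with $\psi(0)=W$, such that:
\begin{enumerate}
\item $\cK$ parametrizes the integrable lifts near $W$ modulo small complex gauge transformations, and $\psi(z)$ lies in the orbit labelled by $z$;
\item every solution near $W$ is $\exp(\zeta)\cdot\psi(z)$, with $\zeta\in\fh$ small, for a unique $z\in\cK$;
\item $\psi^*\Omega_\ell=-dd^c\log(M_\ell\circ\psi)$ on the smooth locus of $\cK$.
\end{enumerate}
\end{theorem}

\begin{proof}
We follow Kuranishi's method (cf.~\cite{GRT2}), with $W$ as the origin of $\cW$. Since $h^0(\ad P)=0$, the kernel of the infinitesimal action of $\fh^c$ at $W$ is the space $\mathfrak z$ of exact $(2,0)$-forms. It is central and acts trivially on $\cW$. Let $S$ be the kernel of the adjoint of $\bP^c$ for auxiliary definite metrics. By Hodge theory, $S$ is a closed complement to $I+\bJ I$. Hence $(\zeta,z)\mapsto\exp(\zeta)\cdot z$ is a local biholomorphism $\fh^c/\mathfrak z\times S\to\cW$.

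Set $\cK=S\cap\mathcal F^{-1}(0)$, and let $\Pi$ be the Hodge projection onto $\Img\bL^c$. Near $0$, the set $\cK'=\{z\in S\;|\;\Pi\mathcal F(z)=0\}$ is a finite-dimensional complex manifold with tangent space $S\cap Z\cong\cT^c$. It contains $\cK$ as the zero set of a holomorphic map with vanishing differential at $0$. This proves the first half of (1).

By Theorem \ref{thm:linear}, $\Ker\bA$ consists of the pairs $(0,\xi)$ with $(0,d\xi,0)\in\mathfrak n$. Let $\cY_0^*$ be its annihilator in $C^{k-1,\alpha}$. For any hermitian form, $\nu$ has type $(n-1,n-1)$, so the map $\mathcal E=(F\wedge\nu,d\nu)$ takes values in $\cY_0^*$. Choose a closed complement $\fh'$ to $\mathfrak n$ in $\fh$. The derivative at $0$ of $\eta\mapsto\mathcal E(\exp(i\eta)\cdot W)$ is $\bA\colon\fh'\to\cY_0^*$, an isomorphism by Lemma \ref{lem:fred} and Schauder estimates. So for $z\in\cK'$ near $0$ there is a unique small $\eta(z)\in\fh'$ such that $\mathcal E$ vanishes at $\psi(z):=\exp(i\eta(z))\cdot z$, and it depends smoothly on $z$. For $z\in\cK$ this is a solution. It is smooth, by elliptic regularity applied first to $z$ and then to $\eta(z)$.

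We have $\fh^c/\mathfrak z=\fh\oplus i\fh'$. So any solution near $W$ is $\exp(\zeta)\exp(i\eta)\cdot z$ for unique small $\zeta\in\fh$, $\eta\in\fh'$ and $z\in\cK$. As $\cH$ preserves solutions, $\eta=\eta(z)$, which proves (2).

Since the action is holomorphic, $d\psi(i\dot z)-\bJ d\psi(\dot z)$ lies in the space $I+\bJ I$ of the solution $\psi(z)$. The form $d\log M_\ell=c\,m(\dot\omega)$ vanishes on that space, because $m(B_y)=0$. Thus $\psi^*(\bJ d\log M_\ell)=d^c\log(M_\ell\circ\psi)$, and (3) follows.
\end{proof}

\section{Solutions near a wall of stability}\label{sec:wall}

\subsection{Construction of the family}

In this section $X$ is a compact K\"ahler manifold with $h^{0,2}(X)=0$, and $\kappa$ is a K\"ahler class. We are given $\kappa$-stable bundles $V'$, $V''$, $V_1$ of degree zero and a non-split extension
\begin{equation}\label{eq:ext}
0\to V'\to V_0\to V''\to0 .
\end{equation}
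We assume that $\det V_0$ and $\det V_1$ are trivial and that, in real cohomology,
$$
ch_2(V_0)=ch_2(V_1),\qquad\gamma:=c_1(V')\neq0 .
$$
Let $P$ be the bundle of split unimodular frames of $V_0\oplus V_1$, with the pairing \eqref{eq:pairing}. We now allow $\epsilon$ to have either sign. The bundles $V'$ and $V''$ are stable, of the same slope and not isomorphic, so an endomorphism of $V_0$ acts by scalars on both. The scalars agree because \eqref{eq:ext} does not split. Hence $V_0$ is simple and $h^0(\ad P)=0$.

Let $\omega_0\in\kappa$ be the K\"ahler metric with $f$ constant \cite{Yau}. We identify $H^{1,1}(X,\RR)$ with $\omega_0$-harmonic forms, and write $\mathbb H$ for the harmonic projection. Note that $\gamma$ is primitive. Endow $V'$, $V''$ and $V_1$ with Hermite-Yang-Mills metrics \cite{Don,UY}, and let $P_\RR$ be the bundle of split special unitary frames of $(V'\oplus V'')\oplus V_1$. Let $\beta\neq0$ be the harmonic $(0,1)$-form representing \eqref{eq:ext}. For $r'$, $r''$ the ranks of $V'$, $V''$, put
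$$
\sigma=\frac{r''\,\mathrm{Id}_{V'}-r'\,\mathrm{Id}_{V''}}{r'+r''}.
$$
Then $\sigma$ spans the parallel sections of $i\ad P_\RR$. Furthermore,
\begin{equation}\label{eq:sigma}
[\tr(\sigma\,iF)]=2\pi\gamma,\qquad t^\sigma(\dbar+\beta)t^{-\sigma}=\dbar+t\beta\quad(t>0).
\end{equation}

For $t\in\RR$ and $s\in\Omega^0(i\ad P_\RR)$, let $\theta(t,s)$ be the unitary connection with $(0,1)$-part $e^s(\dbar+t\beta)e^{-s}$. For $t>0$ it defines the holomorphic bundle $P$. The form $\Xi=\tr_{V_0}F\wedge F-\tr_{V_1}F\wedge F$ is exact and of type $(2,2)$. As in \cite{PW}, we solve the last equation in \eqref{eq:Calabi} with a Green operator. Hodge theory gives an operator $\mathcal G$ of order $-2$, with $\mathbb H\mathcal G=0$, which is a right inverse of $dd^c$ on exact $(2,2)$-forms. The solutions of $dd^c\omega=\epsilon\Xi$ are then the forms
\begin{equation}\label{eq:ansatz}
\omega=\omega_0+\chi+(d\xi)^{1,1}+\epsilon\,\mathcal G\Xi,
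\end{equation}
with $\chi$ harmonic and $\xi\in\Img d^*$. Write $\chi=\chi'+x\gamma$, with $\chi'$ orthogonal to $\gamma$.

\begin{proposition}\label{prop:family}
For $(\epsilon,t,\chi')$ near $0$ there is a unique small $(x,\xi,s)$, with $s$ orthogonal to $\sigma$ in $L^2$, such that \eqref{eq:ansatz} and $\theta(t,s)$ solve \eqref{eq:Calabi}. It depends smoothly on the parameters. Both $x$ and $\omega$ are smooth functions of $(\epsilon,\tau,\chi')$ for $\tau=t^2\geq0$, and $C:=\partial_\tau x(0)>0$.
\end{proposition}

\begin{proof}
Take $\xi$ and $s$ of class $C^{k+2,\alpha}$. Then $\Phi=(d\nu,F\wedge\nu)$ is a smooth map with values in $C^{k,\alpha}$, and its first component is exact. Write $\dot s=iu$. By Lemma \ref{lem:kahler}, the derivative of $\Phi$ at the origin with respect to $(x,\xi,s)$ is
$$
(\dot x,\dot\xi,\dot s)\mapsto\big(dTd\dot\xi,\ -d^\theta Jd^\theta u\wedge\nu+F\wedge T(\dot x\gamma+d\dot\xi)\big).
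$$
The first component is an isomorphism in $\dot\xi$. The operator acting on $u$ is a Laplacian, with kernel and cokernel spanned by $i\sigma$. The cokernel is covered by $\dot x$, since $T\gamma$ is closed and
$$
\int_X\tr(\sigma\,iF)\wedge T\gamma=2\pi\int_X\gamma\wedge T\gamma=-2\pi e^{-\ell f}\|\gamma\|^2_{L^2}\neq0 .
$$
So the implicit function theorem applies. The solutions are smooth by elliptic regularity, as $\mathcal G\Xi$ has order zero in $s$.

Conjugation by $-\mathrm{Id}_{V'}\oplus\mathrm{Id}_{V''}$ fixes $\sigma$ and changes $t$ to $-t$. By uniqueness, $x$, $\xi$ and $\omega$ are even in $t$, hence smooth in $\tau\geq0$.

Set $\epsilon=0$ and $\chi'=0$. As $\beta$ is harmonic, $\partial_t\Phi(0)=0$, so $x$, $\xi$ and $s$ are $O(t^2)$. The holomorphic subbundle $e^sV'$ has second fundamental form $\pm t\beta+O(t^2)$. Since $F\wedge\nu=0$, the Chern-Weil formula for its degree gives $\int_X\gamma\wedge\nu=-C't^2+O(t^3)$ with $C'>0$. On the other hand, expanding $\nu$ at $\omega_0$,
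$$
\int_X\gamma\wedge\nu=\int_X\gamma\wedge T(x\gamma+d\xi)+O(t^4)=-x\,e^{-\ell f}\|\gamma\|_{L^2}^2+O(t^4).
$$
Therefore $C>0$.
\end{proof}

Fix a small $\delta>0$ and let $U=\{p=(\chi',\tau)\;|\;|\chi'|<\delta,\ 0<\tau<\delta\}$. For each small $\epsilon\neq0$ we have a family of solutions on $P$ parametrized by $U$. Since $C>0$, the map $p\mapsto\chi=\mathbb H\omega-\omega_0$ is an embedding. In particular, different points of $U$ have different hermitian forms.

The connection at $p$ is obtained from $\dbar+\beta$ by the complex gauge transformation $g=e^st^\sigma$. For $\dot p\in T_pU$, write $\dot gg^{-1}=iu-u'$ with $u,u'\in\Omega^0(\ad P_\RR)$. Then $\dot a=-Jd^\theta u+d^\theta u'$, and the last term affects neither $\Xi$ nor $\bmm$. So the pair $(\dot\omega,u)$ satisfies
\begin{equation}\label{eq:linP}
dd^c(\dot\omega-2\la u,F\ra)=0,\qquad\bmm(\dot\omega,0,-Jd^\theta u)=0 .
\end{equation}

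\begin{lemma}\label{lem:tangent}
The map $\dot p\mapsto(\dot\omega,u)$ is an isomorphism from $T_pU$ onto the space of solutions of \eqref{eq:linP}. The family lifts to a smooth family of solutions $W(p)$ on a fixed real string algebroid.
\end{lemma}

\begin{proof}
The map is injective because $\mathbb H\dot\omega$ determines $\dot p$. Let $(\dot\omega,u)$ solve \eqref{eq:linP}. We have
\begin{equation}\label{eq:gdot}
\dot gg^{-1}=(e^s)^{\displaystyle\cdot}\,e^{-s}+(\dot t/t)\,e^s\sigma e^{-s}.
\end{equation}
The hermitian part of this expression, as a function of $(\dot t/t,\dot s)$, is a small perturbation of the isomorphism $(\lambda,\dot s)\mapsto\lambda\sigma+\dot s$. So it equals $iu$ for some $\dot t$ and some $\dot s$ orthogonal to $\sigma$. By \eqref{eq:linP}, $\dot\omega-\epsilon\mathcal G\dot\Xi$ is $dd^c$-closed, hence equal to $\dot\chi+(d\dot\xi)^{1,1}$ with $\dot\xi\in\Img d^*$. We obtain a vector in $\Ker d\Phi$ with $\dot\epsilon=0$, and any such vector is tangent to the family.

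Define the algebroid by $\theta_0=\theta(p_0)$ and $H_0=d^c\omega(p_0)$, for some $p_0\in U$. The right-hand side of \eqref{eq:int} is closed and vanishes at $p_0$. The derivative of its de Rham class is
$$
[d^c\dot\omega+2\la\dot a,F\ra]=[d^c(\dot\omega-2\la u,F\ra)],
$$
which is zero by the $\partial\dbar$-Lemma. We take $b(p)$ to be its coexact primitive.
\end{proof}

\subsection{The Aeppli class}

Regard the solution at $p$ as a pair $(\omega,h)$, with $h$ a reduction of $P$. Its Aeppli class relative to $p_0$ is
$$
\fa(p)=[\omega-\omega(p_0)+R(h,h(p_0))]\in H^{1,1}_A(X,\RR)\cong H^{1,1}(X,\RR),
$$
where $R$ is the Bott-Chern class. By \cite[Lems.~4.2, B.1]{GRT}, two solutions with the same value of $\fa$ define the same holomorphic string algebroid and the same Aeppli class on it. The derivative of $\fa$ is \cite[Sec.~6.2]{GRT}
\begin{equation}\label{eq:da}
\dot\fa=[\dot\omega-2\la u,F\ra]=\dot\chi-2\epsilon\,\mathbb H\big(\tr_{V_0}(iu\cdot iF)-\tr_{V_1}(iu\cdot iF)\big).
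\end{equation}
Let $\Delta$ be the Jacobian determinant of $\fa$, from the coordinates $(\chi',\log\tau)$ to the coordinates $(\chi',x)$.

\begin{lemma}\label{lem:fold}
Let $\delta$ be small and let $0<|\epsilon|\ll\delta$. If $\epsilon<0$, then $\Delta>0$ on $U$. If $\epsilon>0$, then $\Delta$ has the sign of $\tau-\tau_*(\chi')$, for a smooth function $\tau_*$ comparable to $\epsilon$. In that case $\fa$ has a fold at each point of $\Sigma=\{\tau=\tau_*\}$: in suitable local coordinates it is $(z_1,z_2,\dots)\mapsto(z_1^2,z_2,\dots)$.
\end{lemma}

\begin{proof}
For the vector fields $\partial_{\chi'}$ and $\tau\partial_\tau=\frac12t\partial_t$, the expression \eqref{eq:gdot} extends smoothly across $t=0$. By the symmetry used in Proposition \ref{prop:family}, the traces in \eqref{eq:da} are even in $t$. Hence
\begin{equation}\label{eq:columns}
\partial_{\chi'}\fa=\partial_{\chi'}\chi+\epsilon\,\Theta',\qquad\tau\partial_\tau\fa=\tau(\partial_\tau x)\gamma+\epsilon\,\Theta,
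\end{equation}
with $\Theta'$ and $\Theta$ smooth in $(\epsilon,\tau,\chi')$ up to $\tau=0$. At the origin, the field $\tau\partial_\tau$ has $iu=\sigma/2$, so $\Theta(0)=-2\pi\gamma$ by \eqref{eq:sigma}. Expanding the determinant along its last column,
$$
\Delta=\tau\Delta_1+\epsilon\Delta_2,\qquad\Delta_1(0)=C,\quad\Delta_2(0)=-2\pi,
$$
with $\Delta_1$ and $\Delta_2$ smooth. In particular $\partial_\tau\Delta\geq C/2$ near the origin, and the claims about the sign follow.

Along $\Sigma$, \eqref{eq:columns} shows that $\Ker d\fa$ is spanned by a vector $k=\tau\partial_\tau+O(\epsilon)\partial_{\chi'}$. There we also have $\partial_{\chi'}\Delta=O(\epsilon)$. So $k(\Delta)\geq C\tau_*/2-O(\epsilon^2)>0$. Thus $d\fa$ has corank one, and $\Delta$ has non-zero derivative along its kernel. This is Whitney's criterion for a fold.
\end{proof}

\subsection{The moduli metric}

The \emph{fibre-wise metric} is the restriction of $g_\ell$ to the classes in $\cT$ with $\dot a^{0,1}\in\Img\dbar$. For a harmonic form $\eta\in H^{1,1}(X,\RR)$, let $w_\eta=[(0,\eta,0)]\in\cT$. This is the vector field on the moduli space generated by the automorphisms $b\mapsto b+\lambda\eta$ of the algebroid.

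\begin{theorem}\label{thm:wall}
Let $\delta$ and $\epsilon$ be as in Lemma \ref{lem:fold}.
\begin{enumerate}
\item Where $\Delta\neq0$, Condition A holds. The fibre-wise metric, divided by $2-\ell$, is positive definite if $\Delta>0$. It has hermitian signature $(h^{1,1}(X)-1,1)$ if $\Delta<0$.
\item At each point of $\Sigma$ we have $\dim D=1$, and there is $\eta$ such that $g_\ell(w_\eta,w_\eta)$ is unbounded near that point.
\item Every neighbourhood of a point of $\Sigma$ contains two solutions with different hermitian forms and the same Aeppli class.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (3) follows from Lemma \ref{lem:fold}. For the rest we argue in three steps.

\emph{Step 1: the defect.} If $y=(u,\xi)\in\Ker\bA$, then $(B_y^{1,1},u)$ solves \eqref{eq:linP} and has $\dot\fa=0$. Conversely, a solution of \eqref{eq:linP} with $\dot\fa=0$ has this form. It vanishes only if $u=0$ and $(d\xi)^{1,1}=0$, which on a K\"ahler manifold forces $d\xi=0$. By Lemma \ref{lem:tangent},
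$$
\Ker\bA\cap\big(\Omega^0(\ad P_\RR)\oplus\Img d^*\big)\cong\Ker d\fa .
$$
So Condition A holds where $\Delta\neq0$. On $\Sigma$ the space $N$ has real dimension one, and $\dim D=1$ by Theorem \ref{thm:linear}.

\emph{Step 2: a formula for the metric} (cf.~\cite[Thm.~6.13]{GRT}). Given $\dot p\in T_pU$, write $\dot\omega-2\la u,F\ra=\dot\fa+(d\zeta)^{1,1}$ with $\dot\fa$ harmonic, and set
$$
v(\dot p)=(\dot\fa,0,0)-\bJ\bP(u,\zeta)\in Z .
$$
Its first and last components are $\dot\omega$ and $-Jd^\theta u$, and its middle component has no $(1,1)$-part. By \eqref{eq:linP} it lies in $\Ker\bL$. So does $\bJ v(\dot p)=(0,\dot\fa,0)+\bP(u,\zeta)$. Thus $v(\dot p)\in\cH^1$, and $\bJ[v(\dot p)]=w_{\dot\fa}$.

Let $\fb=[\nu]$ be the balanced class and put $\fp=c\,\fb$. We have $m(\dot\omega)=\dot\fa\cdot\fb$ and $\dot c=-c^2m(\dot\omega)$. Since $\cH^1$ is orthogonal to $I+\bJ I$, formulae \eqref{eq:Om} and \eqref{eq:g} give $\Omega_\ell(v(\dot p_1),v(\dot p_2))=0$ and
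\begin{equation}\label{eq:q}
\begin{split}
q(\dot p_1,\dot p_2)&:=g_\ell(v(\dot p_1),v(\dot p_2))=\cQ(\dot\fa_1,\dot\omega_2)\\
&\phantom{:}=c^2(\dot\fa_1\cdot\fb)(\dot\fa_2\cdot\fb)-c\,\dot\fa_1\cdot\dot\fb_2=-\dot\fa_1\cdot\dot\fp_2 .
\end{split}
\end{equation}
Let $v\in\Ker\bL$ have $\dot a^{0,1}\in\Img\dbar$. Modulo $I+\bJ I$ we can make $\dot a=0$, and then $\dot\omega$ harmonic. Now $\dot b$ is closed, so we can also make it harmonic, and it has type $(1,1)$ because $h^{0,2}(X)=0$. Where $\Delta\neq0$, the map $d\fa$ is onto and $\cT\to\cT^c$ is injective, so $[v]=[v(\dot p_1)]+\bJ[v(\dot p_2)]$ for some $\dot p_1,\dot p_2$. Hence the fibre-wise metric is the hermitian extension of $q$.

\emph{Step 3: the signature.} The class $\fp$ is smooth in $(\epsilon,\tau,\chi')$ up to $\tau=0$. At the origin, the derivative of $\omega$ in a direction $(\dot\chi',\dot\tau)$ is $\dot\chi+(d\dot\xi)^{1,1}$, and $dT\dot\omega=0$. By Lemma \ref{lem:kahler} we get $\dot\omega=\dot\chi$ and, for all harmonic $\eta$,
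\begin{equation}\label{eq:dp}
-\eta\cdot\dot\fp=\cQ(\eta,\dot\chi)=c\,e^{-\ell f}(\eta,\dot\chi)_{L^2}.
\end{equation}
Therefore, for $\delta$ small, $d\fp$ is invertible on $U$ and $\det(q/c)$ has the sign of $\Delta$. On the hyperplane $\dot\tau=0$ we have $\dot\fa=\dot\chi+O(\epsilon)\dot\chi'$ by \eqref{eq:columns}, so $q/c$ is positive definite there by \eqref{eq:dp}. This proves (1).

Finally, off $\Sigma$ we have
$$
g_\ell(w_\eta,w_\eta)=-\eta\cdot d\fp\,(d\fa)^{-1}\eta .
$$
The determinant of this quadratic form in $\eta$ is a non-vanishing smooth function on $U$ divided by $\Delta$. So one of its coefficients is unbounded near any given point of $\Sigma$, and (2) follows by polarization.
\end{proof}

\begin{remark}
For $\ell=1$, positivity of \eqref{eq:q} is the inequality $\dot\fa\cdot\dot\fb<(\dot\fa\cdot\fb)^2/2M_1$ of \cite[Conj.~1.2]{GRT}. It fails for some $\dot p$ at every point with $0<\tau<\tau_*$. Changing the sign of $\epsilon$ exchanges the roles of $V_0$ and $V_1$. So if it is the gauge bundle which approaches the wall, then Condition A and the inequality hold all the way to the wall.
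\end{remark}

\begin{remark}
The equations are invariant under $(\omega,\epsilon)\mapsto(\lambda\omega,\lambda\epsilon)$, and our solutions stay close to $\omega_0$ with bounded curvature. For fixed coupling constant, the fold therefore occurs at arbitrarily large volume and small curvature.
\end{remark}

\section{Examples}\label{sec:examples}

\subsection{A wall on the Schoen threefold}

Let $Y_1$ and $Y_2$ be the blow-ups of $\PP^2$ at the base points of two general pencils of cubics. The fibre product
$$
X=Y_1\times_{\PP^1}Y_2\subset\PP^2\times\PP^2\times\PP^1
$$
is a smooth, simply connected Calabi-Yau threefold with $h^{1,1}(X)=19$ and $h^{0,2}(X)=0$ \cite{Sch}. Its Ricci-flat K\"ahler metrics have holonomy $SU(3)$, so $V_1=TX$ is stable for every K\"ahler class.

On $Y_j$, let $H_j$, $E_{j,k}$ and $p_j$ be the classes of a line, of the exceptional curves and of a point, and let $\phi=3H_j-\sum_kE_{j,k}$ be the class of a fibre. We use the same symbols for their pull-backs to $X$, and a dot for the intersection form of $Y_j$. For $e,e'\in H^2(Y_1)$ and $e''\in H^2(Y_2)$, the triple product on $X$ is $ee'e''=(e\cdot e')(e''\cdot\phi)$, and likewise with $Y_1$ and $Y_2$ exchanged. The normal bundle of $X\subset Y_1\times Y_2$ has class $2\phi$, so
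$$
c(TX)=\frac{(1+\phi+12p_1)(1+\phi+12p_2)}{1+2\phi}=1+12p_1+12p_2 .
$$

\begin{proof}[Proof of Theorem \ref{thm:C}]
Consider the classes
$$
A=-H_1+3E_{1,1}+2E_{1,2},\qquad B=E_{2,1}+E_{2,2}-E_{2,3}-E_{2,4}.
$$
They satisfy
$$
A\cdot A=-12,\quad A\cdot\phi=2,\quad A\cdot H_1=-1,\quad B\cdot B=-4,\quad B\cdot\phi=B\cdot H_2=0 .
$$
Let $L_1$, $L_2$, $L_3$ be the line bundles on $X$ with classes $A+B$, $-A+B$, $-2B$. Their product is trivial and, in integral cohomology,
$$
c(L_1\oplus L_2\oplus L_3)=1-A^2-3B^2+2A^2B-2B^3=1+12p_1+12p_2 .
$$
Rank three bundles on a closed oriented six-manifold are classified by their Chern classes \cite{Pet}. So $L_1\oplus L_2\oplus L_3$ is smoothly isomorphic to $TX$.

For $\lambda\geq0$ the class $\kappa_\lambda=(3+\lambda)H_1+3H_2+\phi$ is K\"ahler, and
$$
B\kappa_\lambda^2=0,\qquad A\kappa_\lambda^2=2\cdot9\cdot(-1-\lambda)+2\cdot9=-18\lambda .
$$
We take $\kappa=\kappa_\lambda$ with $\lambda=1/20$.

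Riemann-Roch on $Y_1$ gives $\chi(Y_1,2A)=1-24+2<0$, so $H^1(Y_1,2A)\neq0$. By the Leray spectral sequence this group injects into $H^1(X,L_1L_2^{-1})$. Choose a non-split extension
$$
0\to L_1\to V'\to L_2\to0 .
$$
It has degree zero and $c_1(V')=2B\neq0$. We check that it is $\kappa$-stable. An invertible subsheaf which maps to zero in $L_2$ has degree at most $\deg L_1<0$. Any other is $L_2(-\Gamma)$ for an effective divisor $\Gamma$, and $\Gamma\neq0$ as the extension does not split. Since $\Gamma\kappa^2\geq\Gamma\kappa_0^2\geq1$, its degree is at most $18\lambda-1<0$.

Put $V''=L_3$. Riemann-Roch on $X$ gives
$$
\chi(L_1L_3^{-1})=\tfrac16(A+3B)^3+\tfrac1{12}c_2(X)(A+3B)=-36+2<0 .
$$
The bundles $L_3L_1^{-1}$ and $L_2L_3^{-1}$ are non-trivial and have $\kappa_0$-degree zero, so they have no sections. By Serre duality $H^3(L_1L_3^{-1})=0$, and hence $H^1(L_1L_3^{-1})\neq0$. This group injects into $H^1(V'\otimes L_3^{-1})$ because $H^0(L_2L_3^{-1})=0$. So there is a non-split extension \eqref{eq:ext}, and $V_0$ is smoothly isomorphic to $TX$.

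All the hypotheses of Section \ref{sec:wall} hold. The result now follows from Lemma \ref{lem:fold} and Theorem \ref{thm:wall}, with $\ell=1$ and $\mu$ the Calabi-Yau volume form.
\end{proof}

\subsection{Degenerate metrics}

Let $(X,\omega)$ be compact K\"ahler with $f$ constant. Let $V$ be a polystable bundle with trivial determinant, with its Hermite-Yang-Mills connection $\theta$. Taking $V_0=V_1=V$ and $\epsilon=1$ in \eqref{eq:pairing}, the pair $(\omega,\theta\times\theta)$ solves \eqref{eq:Calabi} at every level. Writing $F$ for the curvature of $\theta$, consider
$$
\varrho\colon H^1(\End_0V)\to H^{1,2}(X),\qquad[\beta]\mapsto[\tr(\beta\wedge F)].
$$

\begin{proposition}\label{prop:diag}
This solution has $D=0$. It satisfies Condition A if and only if $V$ is stable. The null space of $g_\ell$ on $\cT$ has complex dimension at least $\operatorname{rk}\varrho$.
\end{proposition}

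\begin{proof}
Let $y=(u_0,u_1,\xi)\in\Ker\bA$. For $j=0,1$ we have
\begin{equation}\label{eq:diag}
d^\theta Jd^\theta u_j\wedge\nu=F\wedge TB_y ,
\end{equation}
so $w=u_1-u_0$ is parallel. Then $\eta=2\tr(wF)$ is closed, primitive and of type $(1,1)$, hence harmonic, and $B_y=d\xi+\eta$. The equation $dTB_y=0$ and Lemma \ref{lem:kahler} give $d\xi=0$. Pairing \eqref{eq:diag} with $w$ gives $\int_X\eta\wedge T\eta=0$, so $\eta=0$ by \eqref{eq:T}. Now $u_0$ and $u_1$ are parallel and $\bP y=0$. Thus $N=0$ and $D=0$. If $V$ is stable, then $u_0=u_1=0$ and Condition A holds. Otherwise there is a parallel $u\neq0$, and $(u,u,0)$ violates it.

Let $\beta$ be harmonic and $L^2$-orthogonal to $\Ker\varrho$, and put $a=\beta-\beta^*$. Then $v=(0,0,(a,a))$ lies in $\cH^1$, and $\beta\mapsto[v]$ is injective and complex linear. Let $v'=(\dot\omega,\dot b,(a_0,a_1))\in\Ker\bL$ and put $\beta'=(a_1-a_0)^{0,1}$. The definition of $Z$ gives $\dbar\beta'=0$, $\dbar\dot b^{0,2}=0$ and
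$$
2\tr(\beta'\wedge F)=\dbar(\dot b^{1,1}-i\dot\omega)+\partial\dot b^{0,2}.
$$
The right-hand side is $\dbar$-exact by the $\partial\dbar$-Lemma, so $[\beta']\in\Ker\varrho$. By \eqref{eq:g}, $g_\ell(v,v')$ is a multiple of $\operatorname{Re}(\beta,\beta')_{L^2}$, which is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
A smooth cubic threefold has $h^{0,2}=0$ and $h^{1,2}=5$. It carries stable bundles $V$ of rank two with $c_1=0$ and $c_2=2$, whose moduli space is smooth and maps to the intermediate Jacobian by an \'etale Abel-Jacobi map \cite{MT}, \cite[Prop.~2.3]{Bea}. Up to a non-zero constant, the differential of this map is the trace of the cup product with the Atiyah class \cite[Prop.~A.1]{SS}, which is $\varrho$. So $\operatorname{rk}\varrho=5$. Apply Proposition \ref{prop:diag}, with $\omega$ given by \cite{Yau}.
\end{proof}

\end{document}
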